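\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Integrality of root multiplicities]
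{Macdonald--Koornwinder polynomials as spherical functions: integrality of the root multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macdonald asked whether a group-like object lies behind his polynomials for general values of $q$ and $t$. We show that, as far as zonal spherical functions on compact objects are concerned, the answer is negative for every reduced root system, and for the Koornwinder polynomials in two or more variables. If these polynomials, with their usual normalization, are the spherical functions of a Gelfand pair over a rigid $C^\ast$-tensor category, then the root multiplicities $2\log t/\log q$ are integers. This applies to arbitrary compact quantum groups and to compact dynamical quantum groups. No braiding and no fusion rules are assumed: we derive the Yang--Baxter equation from the linearization coefficients of the polynomials. The method also excludes an open set of Askey--Wilson polynomials.
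\end{abstract}

\maketitle

\section{Introduction}

The polynomials that Macdonald \cite{m} attached to a root system interpolate between the zonal spherical functions of real and of $p$-adic symmetric spaces. In the introduction to \cite{m} he asked ``whether there is a group-like object depending on two parameters $q$ and $t$ that lies behind this theory''. Quantum groups soon gave a partial answer. Koornwinder \cite{k2} found Askey--Wilson polynomials as spherical functions on quantum $\mathrm{SU}(2)$. Noumi \cite{n} and Letzter \cite{l} found Macdonald polynomials on quantum symmetric spaces, and Noumi, Dijkhuizen and Sugitani \cite{nds} found Koornwinder's multivariable Askey--Wilson polynomials \cite{k1} on quantum Grassmannians. In all these examples $q$ is arbitrary, but
\begin{equation}\label{half}t=q^{m/2},\qquad m\in\{1,2,3,\dots\},\end{equation}
where $m$ is a root multiplicity of the underlying classical space.

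It is natural to try to free $t$ by enlarging the class of group-like objects. There are many compact quantum groups which are not deformations of Lie groups, and their representations may have arbitrary large real dimensions. There are also dynamical quantum groups. Koelink and Rosengren \cite{kr} showed that the spherical functions on the dynamical $\mathrm{SU}(2)$ are Askey--Wilson polynomials, with the dynamical variables as continuous parameters. They expected multivariable orthogonal polynomials to appear in higher rank.

In the present paper we prove that no such enlargement frees $t$. The condition \eqref{half} is forced by the polynomials themselves. This holds for each root of each reduced root system, and for the Koornwinder polynomials in at least two variables, whatever their four remaining parameters. We work with an arbitrary module category over an arbitrary rigid $C^\ast$-tensor category, a setting which contains compact quantum groups and their dynamical versions \cite{dy,dt}.

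The difficulty is that the spherical functions see only a small part of the category. They say nothing about the non-spherical summands of a tensor product, and there is no $R$-matrix to begin with. We construct an operator $G$ from the spherical summands alone, and show that it satisfies the Yang--Baxter equation
\begin{equation}\label{ybe}G_1G_2G_1=G_2G_1G_2.\end{equation}
The obstruction to \eqref{ybe} turns out to be a self-adjoint operator whose Hilbert--Schmidt norm can be computed from the polynomials, and this norm vanishes. We thus obtain a representation of the Birman--Murakami--Wenzl (BMW) algebra \cite{bw,mu} with a positive Markov trace. Wenzl's formula for the weights of that trace \cite{w} then gives \eqref{half}.

Let us indicate the closest earlier work. That positivity of a Markov trace quantizes a parameter is a familiar principle, which for the BMW algebra is due to Wenzl. BMW structures have been recognized from fusion rules together with a braiding \cite{tw}, and from a bound on the dimension of the three-strand algebra or an assumed Yang--Baxter relation \cite{bjl,liu}. None of these hypotheses is available here. Deducing a relation from a vanishing variance is in the spirit of the theory of tight distance-regular graphs \cite{jkt}. Our reduction to rank one rests on asymptotic commutation of Cartan projections. For particular quantum groups this phenomenon is studied in \cite{hn,bgn}; we only need it in the trace norm, where it follows from the dimensions.

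Our result is a necessary condition. It is sharp for the root system $A_1$. We do not determine which integers occur in higher rank, nor which values of the four Askey--Wilson parameters are possible.

The plan of the paper is as follows. In \S 2 we define quantum Gelfand pairs, recall what we need about the polynomials and state the main result, Theorem \ref{main}. In \S 3 we derive the BMW relations and \eqref{half} from a short list of identities between projections. In \S 4 we construct such projections for each simple root, which completes the proof. In \S 5 we return to the Askey--Wilson polynomials and discuss the hypotheses. Two standard properties of the polynomials are verified in Appendix 1.

\section{Preliminaries on quantum Gelfand pairs}

\subsection{Spherical functions}

Let $\mathcal C$ be a rigid $C^\ast$-tensor category with simple unit object, cf.~\cite{nt}. We write $\Tr$ for the standard trace and $\dim U=\Tr(1_U)$. The trace is positive and faithful, and can be computed by taking partial traces from either end of a tensor product. We will repeatedly use that if $V$ is simple, then the partial trace over $U$ of an element $T$ of $\End(V\ot U)$ or $\End(U\ot V)$ is the scalar $\Tr(T)/\dim V$.

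\begin{definition}
A \emph{quantum Gelfand pair} consists of $\mathcal C$, a module $C^\ast$-category over $\mathcal C$ and a simple object $o$ of the latter, such that $\Hom(o,V\ot o)$ is at most one-dimensional for each simple $V\in\mathcal C$. If it is one-dimensional we call $V$ \emph{spherical}.
\end{definition}

Let $\{V_\la\}$ represent the spherical objects, with $V_0$ the unit, and pick isometries $v_\la:\,o\rightarrow V_\la\ot o$. For a word $\bl=(\la_1,\dots,\la_j)$ there are unique morphisms $w^\nu_\bl:\,V_\nu\rightarrow V_{\la_1}\ot\dots\ot V_{\la_j}$ such that
$$(1\ot\dots\ot1\ot v_{\la_j})\dotsm(1\ot v_{\la_2})\,v_{\la_1}=\sum_\nu (w^\nu_\bl\ot1)\,v_\nu .$$
We define numbers $f^\nu_\bl\geq0$ by $(w_\bl^\nu)^\ast w_\bl^\nu=f_\bl^\nu\,1$. If $\bl=(\bl',\bmu,\bl'')$ is cut into three words, then by uniqueness
\begin{equation}\label{sub}
w_\bl^\nu=\sum_\kappa(1\ot w_\bmu^\kappa\ot1)\,w^\nu_{\bl',\kappa,\bl''},
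\end{equation}
where the terms have orthogonal ranges. It follows that
\begin{equation}\label{lin}\varphi_\la\varphi_\mu=\sum_\nu f_{\la\mu}^\nu\,\varphi_\nu\end{equation}
defines an associative algebra with basis $\{\varphi_\la\}$, and that $f_\bl^\nu$ is the coefficient of $\varphi_\nu$ in $\varphi_{\la_1}\dotsm\varphi_{\la_j}$. We call the $\varphi_\la$ the \emph{spherical functions} of the pair.

Let $\Pi_\bl^\nu$ be the range projection of $w_\bl^\nu$. If it is non-zero, it is a minimal projection of trace $\dim V_\nu$. In that case \eqref{sub} gives, suppressing identity morphisms,
\begin{equation}\label{ang}
\Pi_\bl^\nu\leq\sum_\kappa\Pi_\bmu^\kappa,\qquad
\Pi_\bl^\nu\,\Pi_\bmu^\kappa\,\Pi_\bl^\nu=\frac{f_\bmu^\kappa\,f^\nu_{\bl',\kappa,\bl''}}{f_\bl^\nu}\,\Pi_\bl^\nu.
\end{equation}
The sum may be restricted to those $\kappa$ for which the quotient is non-zero.

\begin{example}
Let $\mathcal C$ be the representation category of a compact quantum group, acting on the representations of a quantum subgroup, and let $o$ be the trivial representation. Then $v_\la$ is an invariant unit vector, and \eqref{lin} is the product formula for the matrix elements $\langle v_\la,\,\cdot\;v_\la\rangle$. Coideal $\ast$-subalgebras and, more generally, ergodic actions give module categories in the same way \cite{dy}. Compact dynamical quantum groups also arise from module categories, the simple objects being the values of the dynamical variable. For the quantum group of \cite{kr} this is explained in \cite{dt,dc}.
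\end{example}

The spherical functions determine the dimensions of the spherical objects.

\begin{lemma}\label{ldim}
The conjugate of $V_\la$ is a spherical object $V_{\la^\ast}$, and
$$f^0_{\la\la^\ast}\,f^0_{\la^\ast\la}=(\dim V_\la)^{-2}.$$
\end{lemma}

\begin{proof}
Let $V=V_\la$, and let $R:\,V_0\rightarrow\bar V\ot V$, $\bar R:\,V_0\rightarrow V\ot\bar V$ be a standard solution of the conjugate equations. Then $v'=(1\ot v_\la^\ast)(R\ot1)$ satisfies $(\bar R^\ast\ot1)(1\ot v')v_\la=1$. Thus $c=\|v'\|\neq0$ and we may take $v_{\la^\ast}=v'/c$. Since $\bar R^\ast\bar R=\dim V$, we get $f^0_{\la\la^\ast}=1/(c^2\dim V)$. The morphism $v''=(1\ot v_{\la^\ast}^\ast)(\bar R\ot1)$ is a multiple of $v_\la$ with $v_\la^\ast v''=1/c$. Interchanging $V$ and $\bar V$ therefore gives $f^0_{\la^\ast\la}=c^2/\dim V$.
\end{proof}

\subsection{Some $q$-notation}\label{sq}

We use the notation of \cite{gr} for $q$-shifted factorials. Given $0<q,t<1$, we write
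$$t=q^k,\qquad s=q^{-1/2},\qquad r=s^{2k+1},\qquad [x]=\frac{s^x-s^{-x}}{s-s^{-1}},\qquad\{x\}=s^x+s^{-x},$$
so that $[x]\{y\}=[x+y]+[x-y]$. The numbers
$$D_j=t^{-j}\,\frac{1-tq^j}{1-t}\frac{(t^2;q)_j}{(q;q)_j}=\frac{[k+j]}{[k]}\,\frac{[2k][2k+1]\dotsm[2k+j-1]}{[1][2]\dotsm[j]}$$
will play the role of dimensions. We put
\begin{gather}
\notag\de=D_1=[k+1]\{k\}=1+[2k+1],\\
\label{sig}\si=\frac{[2]D_2}{\de-1}=[k+2]\{k\}=r^{-1}+s^{-1}+s\de=r+s+s^{-1}\de.
\end{gather}
Finally, let $u_0=0$ and
$$u_j=\frac{(1-t)(1-q^j)}{(1-q)(1-tq^{j-1})},\qquad j\geq1.$$
The monic continuous $q$-ultraspherical polynomial is $z^j+u_jz^{j-2}+\dotsb+z^{-j}$. Its first two recurrence coefficients are
$$2-u_2=\frac{(1-q)(1+t)}{1-tq},\qquad 1+u_2-u_3=\frac{(1-q^2)(1-t^2q)}{(1-tq)(1-tq^2)}.$$
It follows that the number $\ga=(2-u_2)/(3-u_3)\in(0,1)$ satisfies
\begin{equation}\label{gam}\ga(\de-1)^2=(1-\ga)D_2.\end{equation}

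\subsection{Macdonald and Koornwinder polynomials}\label{smk}

We consider two families of polynomials $P_\la=e^\la+\text{lower terms}$. They are indexed by dominant weights, and each has a base point $\xi$.

In the \emph{Macdonald case}, $(R,S)$ is an irreducible admissible pair \cite{m} with $R$ reduced. The parameters $q_\al,\,t_\al$ $(\al\in R)$ lie in $(0,1)$, and $e^\mu(\xi)=\prod_{\be>0}t_\be^{\langle\mu,\be^\vee\rangle/2}$.

In the \emph{Koornwinder case} \cite{k1}, there are $N\geq2$ variables and $0<q,t<1$. The parameters $a,b,c,d$ are any non-zero numbers at which the polynomials are regular, and $\xi=(at^{N-1},\dots,at,a)$.

In both cases $\xi$ is the point of the evaluation formula, which corresponds to the unit element in the known interpretations. We say that these polynomials \emph{are the spherical functions} of a quantum Gelfand pair if the spherical objects can be labelled by the dominant weights so that $\varphi_\la\mapsto P_\la/P_\la(\xi)$ is an algebra isomorphism. Our main result is the following.

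\begin{theorem}\label{main}
If the Macdonald polynomials of $(R,S)$ are the spherical functions of a quantum Gelfand pair, then for each $\al\in R$ there is a positive integer $m_\al$ such that $t_\al=q_\al^{m_\al/2}$.

If Koornwinder polynomials in at least two variables are the spherical functions of a quantum Gelfand pair, then $t=q^{m/2}$ for a positive integer $m$.
\end{theorem}

For the proof we fix a simple root $\al$. In the Macdonald case it is arbitrary, and the notation of \S\ref{sq} will refer to $(q_\al,t_\al)$. In the Koornwinder case we take $\al=\epsilon_1-\epsilon_2$. We write $\ell(\mu)=\langle\mu,\al^\vee\rangle$. Let $\varpi$ be the fundamental weight with $\ell(\varpi)=1$ and $\om$ the sum of the other fundamental weights. Apart from triangularity, the following lemma is all we need to know about the polynomials. It is proved in Appendix 1.

\begin{lemma}\label{lmk}
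\emph{(i)} The coefficient of $e^{\la-\al}$ in $P_\la$ is $u_{\ell(\la)}$.

\emph{(ii)} If the $P_\la$ are the spherical functions of a quantum Gelfand pair, there are a constant $C\neq0$ and a character $\chi$ of the weight lattice, with $\chi(\al)=1$, such that for each fixed weight $\mu$ with $\ell(\mu)\geq0$,
$$\dim V_{n\om+\mu}\sim C\,\chi(n\om+\mu)\,D_{\ell(\mu)},\qquad n\rightarrow\infty.$$
\end{lemma}

By part (i), if $\la=\la_1+\dots+\la_j$ and $\ell(\la)\geq2$, then
\begin{equation}\label{two}
P_{\la_1}\dotsm P_{\la_j}=P_\la+\bigl(u_{\ell(\la_1)}+\dots+u_{\ell(\la_j)}-u_{\ell(\la)}\bigr)P_{\la-\al}+\dotsb,
\end{equation}
where the remaining terms have other weights below $\la$. If $\ell(\la)\leq1$, then $\la-\al$ is not dominant and the second term is absent.

\section{The Birman--Murakami--Wenzl relations}

\subsection{Ultraspherical towers}

Suppose for a moment that the root system is $A_1$. Then $V_1\ot V_1$ contains distinguished copies of $V_0$ and $V_2$, and $V_1^{\ot3}$ contains distinguished copies of $V_1$ and $V_3$. The following definition records how the corresponding projections are placed inside $\End(V_1^{\ot M})$.

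\begin{definition}
An \emph{ultraspherical tower} of length $M$ is a von Neumann algebra with a faithful tracial state $\tau$, together with projections $e_i,\,p_i$ $(1\leq i<M)$ and $Z_i,\,S_i$ $(1\leq i<M-1)$ satisfying the following conditions.
\begin{enumerate}
\item[(T1)] $e_ip_i=0$, and $e_i,\,p_i$ commute with $e_j,\,p_j$ for $|i-j|\geq2$.
\item[(T2)] $\tau(Ae_i)=\tau(A)/\de^2$ and $\tau(Ap_i)=\tau(A)D_2/\de^2$ for $A$ in the unital algebra generated by $e_j,\,p_j$, $j<i$.
\item[(T3)] $S_i\leq p_i$, $S_i\leq p_{i+1}$ and $\tau(S_i)=D_3/\de^3$.
\item[(T4)] $\tau(Z_i)=1/\de^2$, and for $j=i,\,i+1$ one has $Z_i\leq e_j+p_j$ and $Z_ie_jZ_i=\ga Z_i$. Moreover, $Z_iAZ_i\in\mathbb CZ_i$ for $A$ in the algebra generated by $e_i,\,p_i,\,e_{i+1},\,p_{i+1}$.
\end{enumerate}
\end{definition}

In such a tower we put $E_i=\de e_i$ and introduce the self-adjoint elements
$$G_i=s\,p_i-s^{-1}(1-p_i-e_i)+r^{-1}e_i.$$
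By \eqref{sig},
\begin{equation}\label{g}G_i^{\pm1}=[2]\,p_i+\si e_i-s^{\mp1}-s^{\pm1}E_i.\end{equation}
Consequently,
\begin{equation}\label{skein}G_i-G_i^{-1}=(s-s^{-1})(1-E_i),\qquad G_iE_i=E_iG_i=r^{-1}E_i.\end{equation}
Since $\tau([2]p_i+\si e_i)=\si/\de$, we also find that, for $A$ as in (T2),
\begin{equation}\label{markov}\tau(AE_i)=\tau(A)/\de,\qquad\tau(AG_i^{\pm1})=r^{\pm1}\tau(A)/\de.\end{equation}

In the next two subsections we write out all proofs for $i=1$. They are unchanged when the indices are shifted.

\subsection{The tangle relations}

The first relations come from a case of equality in the Cauchy--Schwarz inequality.

\begin{lemma}\label{ltan}
For $|i-j|=1$ one has
$$E_iE_jE_i=E_i,\qquad G_iG_jE_i=E_jE_i,\qquad E_iG_j^{\pm1}E_i=r^{\pm1}E_i,\qquad E_ip_jE_i=\de\,\tau(p_j)E_i.$$
\end{lemma}

\begin{proof}
Let $Z=Z_1$, and let $\mathcal A$ be the unital algebra generated by $e_1,\,p_1,\,e_2,\,p_2$. By (T4), the formula $\xi^\ast\eta=\langle\xi,\eta\rangle Z$ defines an inner product on the left module $\mathcal AZ$. For $j=1,2$, the unit vector $\ep_j=\ga^{-1/2}e_jZ$ is a partial isometry from $Z$ to a subprojection of $e_j$. As $\tau(Z)=\tau(e_j)$, we have $\ep_j\ep_j^\ast=e_j$. Hence
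$$\langle\ep_j,A\ep_j\rangle=\de^2\tau(Ae_j),\qquad A\in\mathcal A.$$
Put $z=\langle\ep_1,\ep_2\rangle$, so that $e_1\ep_2=z\ep_1$. Taking $j=2$ and $A=e_1,\,p_1$, we obtain from (T2) that
$$|z|=1/\de,\qquad\|p_1\ep_2\|^2=D_2/\de^2.$$
By (T4), $Z=\sqrt\ga\,\ep_1+p_1Z$. Thus $\|p_1Z\|^2=1-\ga$ and $\langle p_1Z,p_1\ep_2\rangle=\sqrt\ga\,(1-z)$. The Cauchy--Schwarz inequality and \eqref{gam} give
$$\ga\,|1-z|^2\leq(1-\ga)D_2/\de^2=\ga\,(1-1/\de)^2.$$
Since $|z|=1/\de<1$, this forces $z=1/\de$, and equality holds. Therefore
\begin{equation}\label{par}E_1\ep_2=\ep_1,\qquad p_1\ep_2=\kappa\,p_1Z,\qquad\kappa=\frac{\sqrt\ga\,(1-1/\de)}{1-\ga}.\end{equation}
The same argument applies with $1$ and $2$ interchanged.

By \eqref{sig} and \eqref{gam}, $[2]\kappa\sqrt\ga=\si/\de$. Thus the vector $\zeta=[2]\kappa Z$ has the two expressions
$$\zeta=([2]p_1+\si e_1)\ep_2=([2]p_2+\si e_2)\ep_1.$$
Inserting them in \eqref{g} gives
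\begin{equation}\label{rot}G_1^{\mp1}\ep_2=\zeta-s^{\mp1}\ep_1-s^{\pm1}\ep_2=G_2^{\pm1}\ep_1.\end{equation}
We conclude that $E_1E_2\ep_1=\ep_1$, $G_1G_2\ep_1=E_2\ep_1$ and $E_1G_2^{\pm1}\ep_1=r^{\pm1}\ep_1$. Moreover, $E_1p_2\ep_1=\de\|p_2\ep_1\|^2\ep_1=\de\tau(p_2)\ep_1$. Multiplying from the right by $\de\ep_1^\ast$ proves the lemma for $(i,j)=(1,2)$. The case $(2,1)$ is symmetric.
\end{proof}

Using a fourth strand, we can now evaluate a trace which is not covered by (T2).

\begin{lemma}\label{lfour}
If $M\geq4$, then $\tau(p_1G_2p_1G_2^{-1})=\tau(p_1)^2$.
\end{lemma}

\begin{proof}
Lemma \ref{ltan} gives $G_2^{-1}E_3=G_3E_2E_3$ and, after taking an adjoint, $E_3G_2=E_3E_2G_3^{-1}$. Since $p_1$ commutes with $G_3$,
$$E_3G_2p_1G_2^{-1}E_3=E_3E_2p_1E_2E_3=\de\,\tau(p_1)E_3.$$
Using \eqref{markov}, $E_3^2=\de E_3$ and $E_3p_1=p_1E_3$, we get
\begin{equation*}
\tau(p_1G_2p_1G_2^{-1})=\tau(p_1E_3G_2p_1G_2^{-1}E_3)=\de\,\tau(p_1)\,\tau(p_1E_3)=\tau(p_1)^2.\qedhere
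\end{equation*}
\end{proof}

\subsection{The Yang--Baxter equation}

So far we have not used (T3). The precise value of $D_3$ is what gives the braid relation.

\begin{proposition}\label{pybe}
For $1\leq i\leq M-3$ one has $G_iG_{i+1}G_i=G_{i+1}G_iG_{i+1}$.
\end{proposition}

\begin{proof}
We keep the notation from the proof of Lemma \ref{ltan}, and write $S=S_1$. By \eqref{par}, the span $L$ of $\ep_1$, $\ep_2$ and $Z$ is invariant under $\mathcal A$. Let $J=\sum\eta\eta^\ast$, summed over an orthonormal basis of $L$. This is a projection which commutes with $\mathcal A$ and dominates $e_1$ and $e_2$. Each $p_j$ has rank one on $L$, so $\tau(p_jJ)=1/\de^2$. Moreover, $S$ annihilates $\ep_1$, $\ep_2$ and $p_1\ep_2$, so $SJ=0$.

On $L$ the relation follows from \eqref{rot}. Indeed, $G_1G_2G_1$ maps $\ep_1$ to $r^{-1}\ep_2$ and $\ep_2$ to $r^{-1}\ep_1$. It therefore maps $\zeta=G_1^{-1}\ep_2+s^{-1}\ep_1+s\ep_2$ to
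$$r^{-1}(G_1\ep_2+s^{-1}\ep_2+s\ep_1)=r^{-1}\zeta.$$
By symmetry, $G_2G_1G_2$ does the same.

To treat $1-J$, we introduce the projections $F_j=p_j(1-J)-S$, $j=1,2$. We claim that
\begin{equation}\label{claim}F_1F_2F_1=[2]^{-2}F_1.\end{equation}
Consider the self-adjoint elements
$$T_\pm=[2]\,p_1G_2^{\pm1}p_1+s^{\mp2}p_1.$$
They commute with the three terms of $p_1=S+p_1J+F_1$, and we compute them on each term. Since $G_2S=sS$, we have $T_\pm S=[3]S$. Since $e_2$ vanishes on $1-J$, \eqref{g} gives
$$T_+F_1=T_-F_1=Y,\qquad Y=[2]^2F_1F_2F_1-F_1.$$
Finally, put $c_\pm=r^{\mp1}+s^{\mp1}=\si-s^{\pm1}\de$, so that $[2]p_1=G_1^{\pm1}+s^{\mp1}-c_\pm e_1$. By \eqref{rot},
$$[2]\,G_2^{\pm1}p_1\ep_2=\ep_1+(sr)^{\mp1}\ep_2-c_\pm\de^{-1}G_1^{\mp1}\ep_2.$$
Applying $p_1$, we find that $T_\pm$ acts on $p_1J$ as the scalar $s^{\mp1}c_\pm(1-1/\de)$. Adding the three contributions gives
$$\de^3\tau(T_+T_-)=[3]^2D_3+\frac{c_+c_-(\de-1)^2}{\de}+\de^3\tau(Y^2).$$
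On the other hand, Lemma \ref{lfour} and \eqref{markov} give
$$\de^3\tau(T_+T_-)=\frac{[2]^2D_2^2}{\de}+[2]\{2k+3\}D_2+\de D_2.$$
We compare these expressions, using $[2]D_2=\si(\de-1)$ and $\si^2-c_+c_-=\de([2]\si-\de)$. The result is
$$\de^3\tau(Y^2)=(\de-1)^2([2]\si-\de)+\frac{\si(\de-1)}{[2]}\bigl([2]\{2k+3\}+\de\bigr)-[3]^2D_3.$$
Here
\begin{gather*}
[2]\si-\de=[k+3]\{k\},\qquad[2]\{2k+3\}+\de=[2k+5]+1=[k+3]\{k+2\},\\
[2][3]D_3=[k+3]\{k\}[2k+1][2k+2].
\end{gather*}
It follows that
$$\de^3\tau(Y^2)=\frac{[2k+1][k+3]\{k\}}{[2]}\bigl([2][2k+1]+[2k+4]-[3][2k+2]\bigr).$$
The last factor vanishes, since $[2][2k+1]=[2k]+[2k+2]$ and $[3][2k+2]=[2k]+[2k+2]+[2k+4]$. Hence $Y=0$, which is \eqref{claim}.

By \eqref{claim}, $[2]F_2F_1$ is a partial isometry from $F_1$ to a subprojection of $F_2$. As $\tau(F_1)=\tau(F_2)$, we also get $F_2F_1F_2=[2]^{-2}F_2$. On $1-J$ we have $G_j=[2](S+F_j)-s^{-1}$, so there
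\begin{equation*}
G_1G_2G_1-G_2G_1G_2=[2]^3(F_1F_2F_1-F_2F_1F_2)-[2](F_1-F_2)=0.\qedhere
\end{equation*}
\end{proof}

\subsection{Integrality}

The BMW algebra $C_j(r,s)$ is generated by invertible elements $G_1,\dots,G_{j-1}$ and elements $E_1,\dots,E_{j-1}$. Its relations are the braid relations, \eqref{skein} and $E_iG_{i-1}^{\pm1}E_i=r^{\pm1}E_i$. It carries a unique normalized trace satisfying \eqref{markov} for $A\in C_i(r,s)$, the Markov trace \cite{bw,w}.

We use the following case of \cite[Theorem 5.5]{w}; see also \cite[\S 2.3]{bb}. Suppose that $s$ is not a root of unity and that $\pm r$ is not an integer power of $s$. Then $C_j(r,s)$ contains an idempotent, the antisymmetrizer, whose Markov trace is
\begin{equation}\label{wenzl}
\frac{[2k+2-j]+[j]}{\de^{\,j}\,[1][2]\dotsm[j]}\,\prod_{i=0}^{j-2}[2k+1-i].
\end{equation}

\begin{proposition}\label{pint}
If ultraspherical towers of every length exist, then $2k$ is an integer.
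\end{proposition}

\begin{proof}
Suppose not. Then $\pm r$ is not an integer power of $s$. Let $j=\lfloor2k\rfloor+4$ and take a tower of length $j+1$. By (T1), \eqref{skein}, Lemma \ref{ltan} and Proposition \ref{pybe}, it receives a homomorphism from $C_j(r,s)$. By \eqref{markov}, $\tau$ pulls back to the Markov trace. An idempotent has the same trace as its range projection, so \eqref{wenzl} must be non-negative. However, $[2k+2-j]+[j]=[k+1]\{k+1-j\}$ is positive, while in the product the last factor is negative and the others are positive.
\end{proof}

\section{Reduction to rank one}

\subsection{Chains of spherical objects}

We now fix a quantum Gelfand pair as in Theorem \ref{main}, and construct ultraspherical towers for the root $\al$. For a quantized Lie group one would restrict to the Levi subgroup of $\al$. We have no subgroups at our disposal. Instead, we let the weights tend to infinity along the wall of $\al$.

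Fix $M$. For $n\geq1$, let $x=n\om+\varpi$ and $y=n\om$, and consider the word
$$x,\ y,\ y,\ x,\ y,\ y,\ \dots,\ y,\ y,\ x$$
containing $M$ letters $x$. Let $H_n$ be the corresponding tensor product of spherical objects. For an interval $I$ of positions, let $\la_I$ be the sum of its letters. Thus $\ell(\la_I)$ is the number of letters $x$ in $I$. We write
$$\Pi_I=\Pi_I^{\la_I},\qquad\Pi_I'=\Pi_I^{\la_I-\al},$$
viewed as elements of $\End(H_n)$. The second projection is defined only when $\ell(\la_I)\geq2$. We will use it only for $\ell(\la_I)=2,\,3$, when it is non-zero by \eqref{two}. The symbol $\Pi_I^\sharp$ will denote either projection. An interval of length two is called a \emph{bond}.

\begin{lemma}\label{lex}
\emph{(i)} If $K\subseteq I$, then $\Pi_I\leq\Pi_K$. If $\ell(\la_K)\geq2$, then $\Pi_I'\leq\Pi_K+\Pi_K'$.

\emph{(ii)} If $B\subseteq I$ is a bond, then $\Pi_I^\sharp\leq\Pi_B$.

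\emph{(iii)} If $I^+$ is obtained by adjoining a letter $y$ to one end of $I$, then $\Pi_{I^+}^\sharp\leq\Pi_I^\sharp$.
\end{lemma}

\begin{proof}
We apply \eqref{ang} with $\nu=\la_I$ or $\nu=\la_I-\al$. By triangularity, the intermediate weight satisfies $\la_K-(\la_I-\nu)\leq\kappa\leq\la_K$. This gives (i). It also gives (ii), since $\la_B-\al$ is not dominant. For (iii), note that by \eqref{two} the coefficient of $P_{\kappa+y-\al}$ in $P_\kappa P_y$ is $u_{\ell(\kappa)}+u_0-u_{\ell(\kappa)}=0$.
\end{proof}

Let $\tr=\Tr/\dim H_n$. Fix a free ultrafilter, and let $\mathcal N$ be the tracial ultraproduct of the algebras $\End(H_n)$. It consists of bounded sequences $(A_n)$, modulo those for which $\tr(A_n^\ast A_n)$ tends to zero along the ultrafilter. It is a von Neumann algebra with a faithful tracial state, which we again denote by $\tr$. We keep the notation $\Pi_I^\sharp$ for the resulting projections in $\mathcal N$.

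\begin{lemma}\label{lcom}
In the situation of \emph{Lemma \ref{lex}(iii)}, let $B$ be the bond formed by the new letter and its neighbour in $I$. Then, in $\mathcal N$,
$$\Pi_I^\sharp\,\Pi_B=\Pi_B\,\Pi_I^\sharp=\Pi_{I^+}^\sharp.$$
\end{lemma}

\begin{proof}
Let $\kappa$ be the weight of $\Pi_I^\sharp$, and let $\mu$ be the letter common to $I$ and $B$. We compute traces on the tensor product over $I^+$. By Lemma \ref{lex}, $\Pi_{I^+}^\sharp$ is dominated by both $\Pi_I^\sharp$ and $\Pi_B$. Thus $A=\Pi_I^\sharp\Pi_B-\Pi_{I^+}^\sharp$ satisfies
$$\Tr(A^\ast A)=\Tr(\Pi_I^\sharp\Pi_B)-\Tr(\Pi_{I^+}^\sharp).$$
The partial trace of $\Pi_B$ over the new letter is the scalar $\dim V_{\mu+y}/\dim V_\mu$. Hence
$$\frac{\Tr(A^\ast A)}{\Tr(\Pi_{I^+}^\sharp)}=\frac{\dim V_\kappa\,\dim V_{\mu+y}}{\dim V_\mu\,\dim V_{\kappa+y}}-1.$$
By Lemma \ref{lmk}(ii) this tends to zero, and so does the smaller quantity $\tr(A^\ast A)$. Thus $A=A^\ast=0$ in $\mathcal N$.
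\end{proof}

\subsection{Proof of the main theorem}

Any three consecutive letters of our word have a $y$ at one end. By Lemma \ref{lcom}, the bond projections $\Pi_B$ therefore commute in $\mathcal N$. Let $\Om$ be their product.

Call an interval a \emph{block} if it begins and ends with an $x$. If $I$ is a block, then $\Pi_I^\sharp$ commutes with each $\Pi_B$. This follows from Lemma \ref{lex}(ii) when $B\subseteq I$ and from Lemma \ref{lcom} when $B$ meets $I$ in one letter, and it is clear otherwise.

We compute traces by removing one letter at a time from the ends. For a block $I$ containing $m\geq2$ letters $x$, the trace over $I$ of the ordered product of its bond projections is
\begin{equation}\label{chain}
\frac{\prod_{B\subseteq I}\dim V_{\la_B}}{\prod_\mu\dim V_\mu}\sim C\,\chi(\la_I)\,\de^m,
\end{equation}
where $\mu$ runs over the interior letters of $I$. Here we used Lemma \ref{lmk}(ii), together with the fact that $2m-2$ of the bonds contain an $x$ and $m-2$ of the interior letters equal $x$. If $I$ is the whole word, the quotient of \eqref{chain} by $\dim H_n$ has a non-zero limit, so $\tr(\Om)>0$.

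\begin{proposition}\label{ptow}
Let $I_i$ be the block from the $i$th to the $(i+1)$st letter $x$, and let $K_i=I_i\cup I_{i+1}$. Then the algebra $\Om\mathcal N\Om$, with the trace $\tau=\tr/\tr(\Om)$ and the projections
$$p_i=\Om\,\Pi_{I_i},\qquad e_i=\Om\,\Pi'_{I_i},\qquad S_i=\Om\,\Pi_{K_i},\qquad Z_i=\Om\,\Pi'_{K_i},$$
is an ultraspherical tower of length $M$.
\end{proposition}

\begin{proof}
Condition (T1) holds since $I_i$ and $I_j$ are disjoint for $|i-j|\geq2$.

Let $I$ be one of these blocks, containing $m$ letters $x$. In the product $\Om\Pi_I^\sharp$, the bonds inside $I$ are absorbed by $\Pi_I^\sharp$. The bonds outside $I$ contribute the same scalar factors to $\tr(\Om\Pi_I^\sharp)$ as to $\tr(\Om)$. Hence $\tau(\Om\Pi_I^\sharp)$ is the limit of $\dim V_{\la_I}$, respectively $\dim V_{\la_I-\al}$, divided by \eqref{chain}. Since $\chi(\al)=1$, we obtain
$$\tau(\Om\,\Pi_I)=D_m/\de^m,\qquad\tau(\Om\,\Pi_I')=D_{m-2}/\de^m.$$
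These are the required traces of $p_i$, $e_i$, $S_i$ and $Z_i$.

Next, let $A$ be a polynomial in the $\Pi_{I_j}^\sharp$ with $j<i$. It commutes with the bond projections and does not involve the letters after the $i$th $x$. Remove those letters from the right in $\tr(\Om A\,\Pi_{I_i}^\sharp)$ and in $\tr(\Om A)$. This produces only scalars; in particular, the partial trace of $\Pi_{I_i}^\sharp$ over its last three letters is a scalar, since $V_x$ is simple. Hence the two traces differ by a factor independent of $A$. Taking $A=1$ identifies this factor and gives (T2).

The inequalities in (T3) and (T4) are Lemma \ref{lex}(i). The last part of (T4) holds because $\Pi'_{K_i}$ is a minimal projection on the tensor product over $K_i$.

It remains to compute $Z_ie_jZ_i$, for which we use \eqref{ang}. The normalizing factors $P_\la(\xi)$ cancel in the quotient, so we may use the monic polynomials. By \eqref{two}, the two factors in the numerator are then $2-u_2$ and $1$, and the denominator is $3-u_3$. The quotient is $\ga$, as required.
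\end{proof}

By Propositions \ref{ptow} and \ref{pint}, $2k$ is an integer. Since each root is conjugate to a simple one, this completes the proof of Theorem \ref{main}.

\section{Askey--Wilson polynomials}

The continuous $q$-ultraspherical polynomials are the Askey--Wilson polynomials $p_j(\,\cdot\,;a,b,c,d;q)$ with
\begin{equation}\label{rog}(a,b,c,d)=(t^{1/2},(qt)^{1/2},-t^{1/2},-(qt)^{1/2}).\end{equation}
Since the obstruction that we have found is a strict inequality, it persists when all five parameters are perturbed. We normalize the polynomials at $e^{i\theta}=a$.

\begin{theorem}
Suppose that $0<q,t<1$ do not satisfy \eqref{half}. Then the point $(a,b,c,d,q)$ given by \eqref{rog} has a neighbourhood in $\mathbb R^5$ on which the Askey--Wilson polynomials are not the spherical functions of any quantum Gelfand pair.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of quantum Gelfand pairs whose parameters converge to this point. Each $f_\bl^\nu$ converges to its ultraspherical value, and $\dim V_j\rightarrow D_j$ by Lemma \ref{ldim}. Form the tracial ultraproduct of the algebras $\End(V_1^{\ot M})$. Let $e_i$, $p_i$, $Z_i$ and $S_i$ be the projections $\Pi^0_{11}$, $\Pi^2_{11}$, $\Pi^1_{111}$ and $\Pi^3_{111}$, starting at the $i$th factor.

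Conditions (T1)--(T3) follow from \eqref{ang} and from taking partial traces. When \eqref{ang} is applied to $\Pi^1_{111}$, there is now an additional intermediate weight $\kappa=1$. Its coefficient $(f_{11}^1)^2/f_{111}^1$ tends to zero, while that of $\kappa=0$ tends to $\ga$. Thus (T4) holds in the ultraproduct. This contradicts Proposition \ref{pint}.
\end{proof}

\begin{remark}
For $A_1$, each $m\geq1$ occurs. The quantum sphere in $m+2$ variables decomposes without multiplicity into spaces $V_j$ of harmonic polynomials, of quantum dimension $D_j$ with $k=m/2$; cf.~\cite{frt,nuw}. Its spherical functions satisfy $\varphi_1\varphi_j=A_j\varphi_{j+1}+C_j\varphi_{j-1}$, with $A_j+C_j=1$ and $C_0=0$. By Lemma \ref{ldim}, $A_jD_j=C_{j+1}D_{j+1}$. These relations determine the recurrence, and they also hold for the normalized continuous $q$-ultraspherical polynomials.
\end{remark}

\begin{remark}
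By Rogers' formula \cite{gr}, the linearization coefficients for $A_1$ are non-negative for all $0<q,t<1$. Thus \eqref{half} cannot be detected from their signs. Stanley \cite{st} conjectured the corresponding non-negativity for Jack polynomials. Theorem \ref{main} shows that its analogue for Macdonald polynomials with general parameters cannot be explained by a quantum Gelfand pair.
\end{remark}

\begin{remark}
Unitarity is essential to the argument, since the BMW algebra and its Markov trace exist for every $k$. It is also essential that we consider zonal spherical functions. The vector-valued spherical functions of Etingof and Kirillov \cite{ek} give Macdonald polynomials only after division by a ground state, so their products are not governed by \eqref{lin}. Finally, the four parameters $a,b,c,d$ admit no equally rigid statement: the examples of \cite{k2,kr,nds} depend continuously on parameters other than $q$.
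\end{remark}

\section*{Appendix 1. Two properties of the polynomials}

In this appendix we deduce Lemma \ref{lmk} from the difference equations and from the norm and evaluation formulas.

We begin with (i). Write $\ell=\ell(\la)$. For $\ell\leq1$ the statement follows from Weyl invariance, so let $\ell\geq2$. By \cite[\S\S 5--6]{m}, $P_\la$ is an eigenfunction of
$$\sum_\pi A_\pi\,(T_\pi-1),\qquad A_\pi=\prod_{\be:\ m(\be,\pi)>0}\frac{(t_\be e^\be;q_\be)_{m(\be,\pi)}}{(e^\be;q_\be)_{m(\be,\pi)}}.$$
Here $\pi$ runs over a minuscule or quasi-minuscule Weyl orbit, $T_\pi e^\mu=q^{\langle\pi,\mu\rangle}e^\mu$, and $m(\be,\pi)$ is defined by $T_\pi e^\be=q_\be^{m(\be,\pi)}e^\be$. One has $|m(\be,\pi)|\leq2$, with equality only if $\pi$ is proportional to $\be$.

Expand the coefficients in powers of $e^{-\be}$, $\be>0$, and keep only the terms $e^{\la-j\al}$ of the eigenvalue equation. Then $P_\la$ is replaced by $e^{\la-\ell\al/2}g(z)$, where $z=e^{\al/2}$. The coefficient $A_\pi$ is replaced by its factor for $\be=\pm\al$, times a constant. Both this constant and $q^{\langle\pi,\la-\ell\al/2\rangle}$ are unchanged when $\pi$ is reflected in $\al$, and the latter equals $1$ if $|m(\al,\pi)|=2$. Hence $g$ is an eigenfunction of a linear combination of the identity and the minuscule and quasi-minuscule operators of $A_1$.

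The continuous $q$-ultraspherical polynomial of degree $\ell$ is an eigenfunction of the same operator, with the same leading term $z^\ell$. For generic parameters, the eigenvalues belonging to $\la$ and $\la-\al$ are distinct. Indeed, when all $t_\be=1$, their terms of second order in $\log q$ are proportional to $|\la|^2$ and $|\la-\al|^2<|\la|^2$. The coefficient of $z^{\ell-2}$ is then determined by the equation, so it equals $u_\ell$. By rationality, this holds for all parameters.

Koornwinder's operator \cite{k1} has the same form, with $\pi=\pm\epsilon_i$ and an additional one-variable factor in $A_\pi$. In the truncation, that factor becomes a constant depending only on the sign of $\pi$. The eigenvalues are again generically distinct, so the same proof applies.

We turn to (ii). By Lemma \ref{ldim} and orthogonality,
$$\dim V_\la=\frac1{f^0_{\la\la^\ast}}=\frac{P_\la(\xi)^2\,\langle1,1\rangle}{\langle P_\la,P_\la\rangle}.$$
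Let
$$\Delta_j(X;q,t)=t^{-j}\,\frac{(tX,qX;q)_j}{(X,qX/t;q)_j},$$
so that $\Delta_j(t;q,t)=D_j$. In the Macdonald case, the norm and evaluation formulas, conjectured in \cite[\S 12]{m} and proved by Cherednik \cite{c1,c2} (see also \cite{m2}), give
$$\dim V_\la=\prod_{\be>0}\Delta_{\langle\la,\be^\vee\rangle}\bigl(q_\be^{\langle\rho_k,\be^\vee\rangle};q_\be,t_\be\bigr).$$
Here $t_\be=q_\be^{k_\be}$ and $\rho_k=\frac12\sum_{\be>0}k_\be\be$. The factor for $\be=\al$ is $D_{\ell(\la)}$. For $\la=n\om+\mu$ all other indices tend to infinity, and the corresponding $q$-shifted factorials have non-zero limits. This gives (ii), with
$$\chi(\la)=\prod_{\be>0,\ \be\neq\al}t_\be^{-\langle\la,\be^\vee\rangle}.$$
The reflection in $\al$ permutes these roots, so $\chi(\al)=1$.

In the Koornwinder case, the formulas of van Diejen and Sahi \cite{vd,s} give
\begin{multline*}
\dim V_\la=\prod_{i<j}\Delta_{\la_i-\la_j}(t^{j-i};q,t)\,\Delta_{\la_i+\la_j}(At^{2N-i-j};q,t)\\
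\times\prod_{i=1}^Na^{-2\la_i}\,\frac{1-At^{2N-2i}q^{2\la_i}}{1-At^{2N-2i}}\,
\frac{(At^{N-i},abt^{N-i},act^{N-i},adt^{N-i};q)_{\la_i}}{(qt^{N-i},cdt^{N-i},bdt^{N-i},bct^{N-i};q)_{\la_i}},
\end{multline*}
where $A=abcd/q$ and the right-hand side is read as a rational function of the parameters. Divide by the positive number $\dim V_{n_0\om}$, with $n_0$ large and fixed. For large $n$, only $D_{\ell(\la)}$, an exponential and tails of convergent products remain, so special parameter values cause no difficulty. This gives (ii) with
$$\chi(\la)=t^{\la_1-\la_2}\prod_{i=1}^N(at^{N-i})^{-2\la_i},$$
which again satisfies $\chi(\al)=1$.

\end{document}
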